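\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Epimorphisms onto two-component $2$--bridge link groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all epimorphisms from the group of a nontrivial $2$--bridge link onto the group of a two-component $2$--bridge link. With no assumption on meridians, linking numbers or degrees, they are the epimorphisms of Ohtsuki, Riley and Sakuma, up to symmetry. When the target is a hyperbolic $2$--bridge knot group, we characterize the epimorphisms of this type. The main new tool is the connectedness of a curve of $SL(2,\CC)$--characters.
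\end{abstract}

\maketitle

\section{Introduction}

Write $G(K)$ for the fundamental group of the complement of a link $K$ in $S^3$, and $K(r)$ for the $2$--bridge link of slope $r\in\QQ\cup\{\infty\}$. The link $K(q/p)$ has two components when $p$ is even and is a knot when $p$ is odd. We study the following problem, posed by Ohtsuki, Riley and Sakuma \cite[Question 9.1(1)]{ORS}.
\begin{quote}
\emph{Given $r$, find all $s$ for which $G(K(s))$ surjects onto $G(K(r))$.}
\end{quote}
Let $\hat\Gamma_r$ be the group generated by the reflections in those edges of the Farey tessellation which end at $\infty$ or $r$. Let $\OO(r)$ be the union of the $\hat\Gamma_r$--orbits of $\infty$ and $r$. The main theorem of \cite{ORS} provides an epimorphism $G(K(s))\to G(K(r))$ whenever $s\in\OO(r)$. Converses are known when both links are knots, and when the epimorphism is assumed to preserve meridians; see Section~\ref{sec:earlier}.

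We solve the problem for every two-component link $K(r)$, and we identify the epimorphisms as well. (The trivial link $K(\infty)$ is dealt with in \cite[Example 4.1]{ORS}.)

\begin{Theorem}\label{thm:main}
Let $r=q/p$ with $p>0$ even, and let $r'=q'/p$ with $qq'\equiv1\pmod p$. There is an epimorphism $G(K(s))\to G(K(r))$ if and only if
\begin{equation}\label{eq:orbit}
s\ \text{ or }\ s+1\ \text{ belongs to }\ \OO(r)\cup\OO(r').
\end{equation}
Moreover, suppose $s\ne\infty$. If $K(r)$ is hyperbolic, every such epimorphism is standard. Otherwise, every such epimorphism becomes standard after composition with an automorphism of $G(K(r))$.
\end{Theorem}

Here the terminology is as follows. Each of the two bridges of $K(r)$ above the bridge sphere gives a meridian, and these form the \emph{upper meridian pair}, which generates $G(K(r))$. The \emph{lower meridian pair} is defined likewise. Two pairs are \emph{equivalent} if they agree up to order, inversion of members and simultaneous conjugation. An epimorphism is \emph{standard} if it takes the upper meridian pair to a pair equivalent to the upper or the lower meridian pair. We exclude $s=\infty$ from the second assertion because $G(K(\infty))$ is free.

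Theorem~\ref{thm:main} makes the topological construction of \cite[Theorem 1.2]{ORS} universal for these targets.

\begin{Corollary}\label{cor:fold}
Let $r$ be as above. Then $G(K(s))$ surjects onto $G(K(r))$ if and only if some proper branched fold map $(S^3,K(s))\to(S^3,K(r))$ induces an epimorphism of the link groups.
\end{Corollary}

Theorem~\ref{thm:main} is false for odd $p$ (Example~\ref{ex:whitehead}). For hyperbolic knots we prove the following criterion.

\begin{Theorem}\label{thm:knot}
Let $K(r)$ be a hyperbolic knot and $s\in\QQ$. An epimorphism $G(K(s))\to G(K(r))$ is standard if and only if the images $x,y$ of the upper meridians have the property that $x$ is conjugate to $y$ or $y^{-1}$. In this case \eqref{eq:orbit} holds.
\end{Theorem}

We do not classify the nonstandard epimorphisms from two-component link groups onto knot groups; this part of the problem remains open.

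Both theorems rest on the following fact about character varieties.

\begin{Theorem}\label{thm:connected}
For $r\in\QQ$, the set of $SL(2,\CC)$--characters of $G(K(r))$ which take the same value on the two upper meridians is connected. In particular, the character variety of a $2$--bridge knot is connected.
\end{Theorem}

The idea of the proofs is to compare the trace of $x$ with the trace of a meridian on this curve of characters. The two functions turn out to have the same zeros and poles on each component of irreducible characters, so their ratio is constant there. Connectedness lets us evaluate the constant at the abelian characters, where it is $1$. Thus $x$ is parabolic.

Section~\ref{sec:earlier} discusses earlier work, and Section~\ref{sec:char} sets up presentations and characters. In Section~\ref{sec:curve} we study the curve and prove Theorem~\ref{thm:connected}. Section~\ref{sec:hyp} treats hyperbolic targets and proves Theorem~\ref{thm:knot}. Section~\ref{sec:torus} treats torus links and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:questions} contains the example and two questions.

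\section{Earlier work on the converse}\label{sec:earlier}

In this section we state the two classification theorems that we use, and explain what they leave open.

\begin{Theorem}[Lee--Sakuma {\cite[Main Theorem 2.4]{LS}}]\label{thm:LS}
There is an epimorphism $G(K(s))\to G(K(r))$ taking the upper meridian pair to a pair equivalent to the upper meridian pair if and only if $s$ or $s+1$ belongs to $\OO(r)$.
\end{Theorem}

There is a homeomorphism $(S^3,K(r))\to(S^3,K(r'))$ exchanging the upper and lower tangles \cite[Theorem 3.1]{ORS}. Hence \emph{a standard epimorphism exists if and only if \eqref{eq:orbit} holds}. The next theorem was announced by Agol in 2002.

\begin{Theorem}[Aimi--Lee--Sakai--Sakuma {\cite[Theorem 1.2(1)]{ALSS}}]\label{thm:ALSS}
If $K(r)$ is hyperbolic, then every generating pair of $G(K(r))$ consisting of parabolic elements is equivalent to the upper or the lower meridian pair.
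\end{Theorem}

For hyperbolic targets, the issue is therefore whether meridians must go to parabolic elements. Boileau, Boyer, Reid and Wang \cite{BBRW} proved this for hyperbolic $2$--bridge knots as sources. They show that the longitude cannot be killed, using a lemma of Riley on parabolic representations. Together with the work of Gonz\'alez-Acu\~na and Ram\'irez \cite{GR} on torus knots, this led to the characterization of epimorphisms between $2$--bridge \emph{knot} groups in \cite{ALSS}. That paper also characterizes the degree one maps between exteriors of hyperbolic $2$--bridge links.

For two-component links, the longitude argument works when the linking number of $K(s)$ is nonzero, since each peripheral subgroup then injects into homology. For linking number zero there is no analogue of Riley's lemma: the degree zero maps of \cite[Proposition 6.2]{ORS} kill both longitudes. Our proof makes no use of longitudes.

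Comparing trace functions on character curves is the method of Culler and Shalen \cite{CS}; it was applied to epimorphisms in \cite{BB,BBRW}. The ideal points for $2$--bridge knots were classified by Ohtsuki \cite{Oh}. Real roots of Riley polynomials at parabolic meridians were studied by Gordon \cite{Go}. We work instead with purely imaginary meridian trace, and adapt the classical proof that the discriminant of a periodic Jacobi matrix has real roots. Intersections between components of the character variety have been studied for particular families in \cite{Chu,BCD}.

\section{Presentations and characters}\label{sec:char}

In this section we recall the defining polynomials of the character varieties and note a symmetry of their components.

Let $F$ be the free group on $a,b$. Then $G(K(s))=\langle a,b\mid u_s\rangle$, where $(a,b)$ is the upper meridian pair and, for $s=q/p$ with $0<s<1$,
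\[
u_s=a^{\epsilon_0}b^{\epsilon_1}\cdots a^{\epsilon_{2p-2}}b^{\epsilon_{2p-1}},
\qquad \epsilon_i=(-1)^{\lfloor iq/p\rfloor};
\]
see \cite[Lemma 3.1]{LS}. Note that $\epsilon_{i+p}=(-1)^q\epsilon_i$. Up to conjugation and inversion,
\begin{equation}\label{eq:sym}
u_{-s}=u_{s+2}=u_s,\qquad u_s(b,a)=u_s(a,b),\qquad u_s(a,b^{-1})=u_{s+1}(a,b)
\end{equation}
by \cite[Lemma 4.4]{ORS} and \cite[Lemma 3.2]{LS}. Call $s=q/p$ \emph{normalized} if $0<s<1$ and $pq$ is even. By \eqref{eq:sym}, any slope in $\QQ-\ZZ$ can be normalized at the cost of replacing $b$ by $b^{-1}$. For $s\in\ZZ$ the group is cyclic. In this section and the next, $s=q/p$ is normalized and $d=\lfloor(p-1)/2\rfloor$.

The $SL(2,\CC)$--characters of $F$ are parametrized by $(X,Y,Z)=(\tr A,\tr B,\tr AB)\in\CC^3$, where $A,B$ are the images of $a,b$. The trace of any word is a polynomial in $X,Y,Z$. A representation is irreducible exactly when
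\[
\kappa=X^2+Y^2+Z^2-XYZ-4
\]
is nonzero, and it is then determined up to conjugacy by its character. The characters of a quotient of $F$ form a closed algebraic subset of $\CC^3$; see \cite{CS}.

If $p$ is odd, then $b$ is conjugate to $a^{-1}$ in $G(K(s))$, so $X=Y$. Riley \cite{Ri} showed that an irreducible representation with character $(X,X,Z)$ kills $u_s$ exactly when $P_s(X,Z)=0$, for a polynomial $P_s$ which is monic of degree $d$ in $Z$. The analogue for links is also known, and we include a proof.

\begin{Lemma}\label{lem:Phi}
If $p$ is even, there is a polynomial $\Phi_s(X,Y,Z)$, monic of degree $d$ in $Z$, such that an irreducible representation kills $u_s$ exactly when $\Phi_s=0$.
\end{Lemma}

\begin{proof}
We have $u_s=awa^{-1}w^{-1}$, where $w=b^{\epsilon_1}a^{\epsilon_2}\cdots b^{\epsilon_{p-1}}$. Since $q$ is odd, $\epsilon_{p-i}=\epsilon_i$, so $w$ is a palindrome of length $2d+1$. By the Cayley--Hamilton theorem, every power of $A$ is a combination of $I$ and $A$ over $\ZZ[X]$, and
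\[
ABA=ZA+B-YI,\qquad A^{-1}BA^{-1}=(XY-Z)(XI-A)+B-YI.
\]
The same holds with $A,X$ and $B,Y$ exchanged. By induction on $k$, the image of a palindrome of length $2k+1$ in which $a^{\pm1}$ and $b^{\pm1}$ alternate is a combination of $I,A,B$ over $\ZZ[X,Y,Z]$ with the following property. All three coefficients have degree at most $k$ in $Z$, and the coefficient of the outermost letter has leading term $\pm Z^k$.

Thus $w$ maps to $W=\alpha I+\beta A\pm\Phi_sB$ with $\Phi_s$ monic of degree $d$. Then $AW-WA=\pm\Phi_s\,(AB-BA)$, which proves the lemma.
\end{proof}

For even $p$ we put $P_s(X,Z)=\Phi_s(X,X,Z)$.

\begin{Lemma}\label{lem:dihedral}
\begin{enumerate}
\item $P_s(0,Z)=\prod_{k=1}^{d}\bigl(Z-2\cos(2\pi k/p)\bigr)$.
\item Every irreducible component of $\{P_s=0\}$, or of $\{\Phi_s=0\}$, contains a point at which $\tr A=\tr B=0$. Its generic point is an irreducible character.
\item If $p$ is even, every irreducible component of $\{\Phi_s=0\}$ is invariant under the exchange of $X$ and $Y$.
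\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $X=Y=0$, then $A^{-1}=-A$ and $B^{-1}=-B$. Since $\prod\epsilon_i=(-1)^{pq}=1$, the image of $u_s$ is $(AB)^p$. Hence the $d$ distinct numbers $2\cos(2\pi k/p)$, at which $\kappa=Z^2-4\ne0$, are roots of $P_s(0,Z)$.

(2) Each irreducible factor is monic in $Z$ of positive degree, so it has a zero with $X=Y=0$. There $\kappa\neq0$ by (1).

(3) By \eqref{eq:sym} and (2), the exchange permutes the components. It fixes the line $X=Y=0$ pointwise. Each component meets this line, and by (1) no point of the line lies on two components.
\end{proof}

\section{The curve of characters}\label{sec:curve}

In this section we restrict to the plane $X=Y$, with coordinates $(X,Z)$. Put
\[
R_s=\begin{cases}(Z-2)(Z+2-X^2)&\text{if $p$ is even,}\\ Z-2&\text{if $p$ is odd.}\end{cases}
\]
The points of $\{R_s=0\}$ are the characters of the diagonal representations of $G(K(s))$ with $X=Y$. So the set of all characters of $G(K(s))$ with $X=Y$ is
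\[
D_s=C_s\cup\{R_s=0\},\qquad\text{where } C_s=\{P_s=0\}.
\]
We prove that $D_s$ is connected, and also the following proposition. An \emph{ideal point} of an irreducible affine curve is a point of its smooth projective model which does not lie over the curve.

\begin{Proposition}\label{prop:poles}
On the smooth projective model of any irreducible component of $C_s$, the poles of $X$ are exactly the ideal points. All zeros and poles of $X$ are simple.
\end{Proposition}

\subsection{The trace of the relator}

Let $f_s(X,Z)=\tr u_s-2$. Give $X$ weight $1$ and $Z$ weight $2$.

\begin{Lemma}\label{lem:f}
\begin{enumerate}
\item If $X\in i\RR$ and $f_s(X,Z)\in[-4,0]$, then $Z$ is real.
\item The part of $f_s$ of highest weight is $Z^{p-q}(Z-X^2)^q$.
\item $f_s=R_sP_s^2$. In particular, $D_s=\{f_s=0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\lambda>0$ and $\eta\in\CC$, define $A,B\in SL(2,\CC)$ by
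\[
A^{\epsilon}=i\epsilon\mat{\lambda^{\epsilon}}{1}{0}{-\lambda^{-\epsilon}},\qquad
B^{\epsilon}=i\epsilon\mat{\lambda^{\epsilon}}{0}{\eta}{-\lambda^{-\epsilon}}
\qquad(\epsilon=\pm1).
\]
Then $X=Y=i(\lambda-\lambda^{-1})$ and $Z=-(\eta+\lambda^2+\lambda^{-2})$. Every point of $i\RR\times\CC$ arises in this way.

(1) As M\"obius transformations,
\[
A^\epsilon(z)=-\lambda^{2\epsilon}z-\lambda^\epsilon,\qquad
1/B^\epsilon(z)=\lambda^{-\epsilon}\eta-\lambda^{-2\epsilon}/z .
\]
Suppose $\operatorname{Im}\eta>0$. Let $H$ be the open upper half-plane and $\bar H$ its closure in the Riemann sphere. Each product $A^{\epsilon}B^{\epsilon'}$ maps $\bar H-\{0\}$ into $H$, and maps $0$ to a nonzero real number. The image of $u_s$ is a composition of $p\ge2$ such products, so it maps $\bar H$ into $H$. It is therefore loxodromic, and its trace is not in $[-2,2]$. If $\operatorname{Im}\eta<0$, use the lower half-plane.

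(2) Put $\eta=\lambda^2e$ with $e$ fixed, and conjugate by $\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2})$. After division by $\pm i\lambda$, the matrices $A,A^{-1},B,B^{-1}$ converge as $\lambda\to\infty$ to the rank one matrices
\[
\binom10(1,\,1),\qquad \binom1{-1}(0,\,1),\qquad \binom1e(1,\,0),\qquad \binom01(e,\,-1).
\]
The trace of a product of these is the product, over cyclically consecutive factors, of the row of the first times the column of the second. This number is $1+e$ for $ab$ and $b^{-1}a^{-1}$. It is $e$ for $a^{-1}b$ and $b^{-1}a$, and it is $1$ in the other four cases.

The cyclic sequence $(\epsilon_i)$ changes sign $2q$ times, so it passes from $-1$ to $+1$ exactly $q$ times. Consider the other $2p-2q$ consecutive pairs of letters, and shift their positions by $p$. For even $p$, this exchanges $ab$ with $a^{-1}b^{-1}$, and $ba$ with $b^{-1}a^{-1}$. For odd $p$, it exchanges $ab$ with $ba$, and $a^{-1}b^{-1}$ with $b^{-1}a^{-1}$. In both cases exactly $p-q$ of the pairs are $ab$ or $b^{-1}a^{-1}$. Hence
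\[
\lambda^{-2p}f_s\to\pm(1+e)^{p-q}e^q.
\]
Since $\lambda^{-1}X\to i$ and $\lambda^{-2}Z\to-(1+e)$, this proves (2) up to sign. The sign is $+$ because $f_s(0,Z)=\tr(AB)^p-2$ is monic.

(3) By Lemma~\ref{lem:dihedral}, $P_s$ is square-free. Near a generic point of a component of $C_s$, choose $A,B$ depending holomorphically on $(X,Z)$. The image $U$ of $u_s$ equals $I$ along the component, so $f_s=-\det(U-I)$ vanishes there to second order. Thus $P_s^2$ divides $f_s$. Also $f_s$ vanishes on $\{R_s=0\}$, and $R_s$ is square-free and prime to $P_s$. Finally, $f_s$ and $R_sP_s^2$ are both monic of degree $p$ in $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
The zeros of $X$ are simple by Lemma~\ref{lem:dihedral}(1). Since $P_s$ is monic in $Z$, the poles of $X$ are exactly the ideal points.

At a pole of order $n$, choose a local parameter $\tau$ with $X=i\tau^{-n}$, and write $Z=\sum c_k\tau^k$. By Lemma~\ref{lem:f}, $Z$ is real whenever $\tau^n$ is real. Taking $\tau>0$ shows that every $c_k$ is real. Taking $\tau\in e^{\pi i/n}\RR_{>0}$ shows that every $c_ke^{\pi ik/n}$ is real. So $c_k=0$ unless $n$ divides $k$, and both $X$ and $Z$ are functions of $\tau^n$. The map from the smooth model to the curve is generically injective, so $n=1$.
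\end{proof}

\subsection{Connectedness}

We drop the subscript $s$. The first step is to keep the nonzero critical values of $f(X,\cdot)$ away from $0$.

\begin{Lemma}\label{lem:critical}
There is $N>0$ such that, for all $X\in\CC$ with $|X|\ge N$, the polynomial $f(X,\cdot)$ has no critical value $t$ with $0<|t|\le1$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:f}(3), $\partial f/\partial Z=PQ$ for a polynomial $Q$ whose leading coefficient in $Z$ is constant. The roots of $P$ give the critical value $0$, so we need only consider the roots of $Q$.

First fix $X\in i\RR$. For $t\in[-4,0]$, the monic polynomial $f-t$ has only real roots. For $t\in(-4,0)$ these roots are simple, because a multiple root would produce nonreal roots for some nearby $t$. It follows that $f$ is real and has $p-1$ simple real critical points. They are alternately minima and maxima, the largest being a minimum, so exactly $d$ are maxima. The value at a minimum is less than $-2$, and hence at most $-4$. The $d$ roots of $P$ are distinct critical points with value $0$, so they account for all the maxima. Thus $f\le-4$ at every root of $Q$.

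The curve $\{Q=0\}$ has finitely many branches over $X=\infty$, and along each of them $f$ has a limit in $\CC\cup\{\infty\}$. Each branch contains points with $X\in i\RR$ arbitrarily large, so each limit has modulus at least $4$. The lemma follows.
\end{proof}

We use the Bertini--Krull theorem in the following form (see \cite{St}). \emph{If $f\in\CC[X,Z]$ is nonconstant and $f-t$ is reducible for infinitely many $t\in\CC$, then $f=g(h)$ for some $h\in\CC[X,Z]$ and some one-variable polynomial $g$ of degree at least $2$.}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
For an integer slope the set is a line. Otherwise we may assume that the slope is normalized, and the set is $D=\{f=0\}$. Suppose that $D$ is the disjoint union of nonempty closed sets $D^1$ and $D^2$. For $0<\delta\le1$, put
\[
W=\{(X,Z):|f(X,Z)|<\delta\},\qquad W_X=W\cap(\{X\}\times\CC).
\]
Each component $U$ of $W_X$ is mapped by $f$ properly onto the disc $\{|t|<\delta\}$, so $U$ meets $D$.

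We claim that, for small $\delta$, no such $U$ meets both $D^1$ and $D^2$. If $|X|\ge N$, then by Lemma~\ref{lem:critical}, $U-D$ is a connected finite unbranched cover of a punctured disc. So $U$ contains exactly one point of $D$. For $|X|\le N$, choose disjoint open neighborhoods of $D^1$ and $D^2$ in $\CC^2$. The set $\{|X|\le N,\ |f|\le1\}$ is compact. Hence, for small $\delta$, the set $W\cap\{|X|\le N\}$ lies in the union of the two neighborhoods, and each $U$ lies in one of them. This proves the claim.

Let $W^j$ be the union of the sets $U$, for all $X$, which meet $D^j$. Then $W$ is the disjoint union of $W^1$ and $W^2$. Each $W^j$ is open. Indeed, a path in $W_X$ from a given point to a point of $D^j$ stays in $W$ when $X$ is perturbed. By continuity of roots, the perturbed path ends near a zero of $f$ in the same slice, and this zero lies in $D^j$.

For $|t|<\delta$ the curve $\{f=t\}$ lies in $W$ and meets both $W^1$ and $W^2$. It is disconnected, so $f-t$ is reducible. By the Bertini--Krull theorem, $f=g(h)$ with $m=\deg g\ge2$. The highest weight part of $f$ is then a constant times an $m$--th power. By Lemma~\ref{lem:f}(2), $m$ divides both $p-q$ and $q$, a contradiction.
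\end{proof}

\section{Hyperbolic targets}\label{sec:hyp}

In this section $K(r)$ is hyperbolic, $G=G(K(r))=\langle a,b\mid u_r\rangle$, and $x,y\in G$ are the images of the upper meridians under an epimorphism from $G(K(s))$, where $s\in\QQ$. Thus $x,y$ generate $G$ and $u_s(x,y)=1$. Since $G$ is not cyclic, we may assume that $r$ and $s$ are normalized, after inverting $b$ or $y$ if necessary.

For $g\in G$, let $t_g$ be the function on the character variety of $G$ given by the trace of $g$. We use the following two observations.
\begin{itemize}
\item[(O1)] The map $J=(t_x,t_y,t_{xy})$ is an isomorphism from the character variety onto a closed algebraic subset of $\CC^3$. Indeed, $a$ and $b$ are words in $x,y$, so $J$ has a polynomial left inverse.
\item[(O2)] If $g$ is homologous to one of $a^{\pm1},b^{\pm1}$, then $t_g=0$ wherever $t_a=t_b=0$. Indeed, $g$ is a word of odd length in $a,b$. When $A^2=B^2=-I$, the image of such a word is conjugate to $\pm A$ or $\pm B$.
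\end{itemize}
We also use that the holonomy representation of $G$ lifts to $SL(2,\CC)$ \cite[Proposition 3.1.1]{CS}. The lift is faithful and irreducible. After twisting by a homomorphism $G\to\{\pm1\}$, it satisfies $t_a=t_b=2$.

\begin{Proposition}\label{prop:key}
Suppose that
\begin{enumerate}
\item each of $x,y$ is homologous to one of $a^{\pm1},b^{\pm1}$, and
\item $t_x=t_y$ on $C_r$.
\end{enumerate}
Then $x$ and $y$ are parabolic, and the epimorphism is standard.
\end{Proposition}

\begin{proof}
Let $C$ be an irreducible component of $C_r$. Its generic point is the character of an irreducible representation which kills $u_s(x,y)$. By (2) and (O1), the map $(t_x,t_{xy})$ takes $C$ isomorphically onto an irreducible component of $C_s$.

Apply Proposition~\ref{prop:poles} to both $r$ and $s$. On the smooth projective model of $C$, each of $t_a$ and $t_x$ has a simple pole at every ideal point, and no other poles. The zeros of $t_a$ are simple, and $t_x$ vanishes at them by (1) and (O2). So $t_x/t_a$ has no poles, and it is constant on $C$.

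The other components of $D_r$ consist of characters of diagonal representations with $t_a=t_b$. On these, $t_x=t_a$ by (1). Thus $t_x/t_a$ is constant on every irreducible component of $D_r$. Two distinct components meet only where $t_a\neq0$, because $R_r(0,Z)P_r(0,Z)$ has simple roots. So components which meet have the same constant. By Theorem~\ref{thm:connected}, all the constants equal $1$.

Hence $t_x=t_y=t_a$ on $C_r$. At the lift of the holonomy chosen above, $t_x=t_y=2$. Since $G$ is not cyclic, $x$ and $y$ are nontrivial, so they are parabolic. Now apply Theorem~\ref{thm:ALSS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
All meridians of a knot are conjugate up to inversion, so the condition is necessary. Conversely, suppose that $x$ is conjugate to $y^{\pm1}$. Then $t_x=t_y$, and each of $x,y$ generates $H_1(G)\cong\ZZ$. So Proposition~\ref{prop:key} applies. The last assertion follows from Theorem~\ref{thm:LS}.
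\end{proof}

For two-component links, we show that the hypotheses of Proposition~\ref{prop:key} always hold. Assume for the rest of the section that $K(r)$ has two components. Then $H_1(G)\cong\ZZ^2$, so the denominator of $s$ is even. Let $V=\{\Phi_r=0\}$, which is the closure of the set of irreducible characters of $G$.

\begin{Lemma}\label{lem:swap}
The set $J(V)$ is a union of irreducible components of $\{\Phi_s=0\}$, and $G$ has an automorphism $\sigma$ which exchanges $x$ and $y$.
\end{Lemma}

\begin{proof}
By (O1), $J(V)$ is closed and has pure dimension $2$. It lies in $\{\Phi_s=0\}$ by Lemma~\ref{lem:Phi}. This gives the first assertion. By Lemma~\ref{lem:dihedral}(3), $J(V)$ is invariant under the exchange of the first two coordinates.

The irreducible representations of the free group on two letters with character in $J(V)$ are exactly those obtained by evaluating irreducible representations of $G$ on $(x,y)$. One of these representations of $G$ is faithful. So a word $w$ satisfies $w(x,y)=1$ in $G$ if and only if all these representations kill $w$. By the symmetry of $J(V)$, we have $w(x,y)=1$ if and only if $w(y,x)=1$.
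\end{proof}

\begin{Proposition}\label{prop:link}
If $K(r)$ is a hyperbolic two-component link and $s\in\QQ$, then every epimorphism $G(K(s))\to G(K(r))$ is standard.
\end{Proposition}

\begin{proof}
The parabolic elements of $G$ are the nontrivial elements with noncyclic centralizer, so $\sigma$ preserves them. By Theorem~\ref{thm:ALSS}, $\sigma(a)$ and $\sigma(b)$ are meridians. Thus each is conjugate to one of $a^{\pm1},b^{\pm1}$.

The involution $\sigma$ exchanges the basis elements $[x],[y]$ of $H_1(G)$, so it acts nontrivially on $H_1(G;\ZZ/2)$. Hence there is $\epsilon=\pm1$ such that $\sigma(a)$ is conjugate to $b^\epsilon$ and $\sigma(b)$ is conjugate to $a^\epsilon$. If $[x]=m[a]+n[b]$, then $[y]=\epsilon(n[a]+m[b])$. As these form a basis, $m^2-n^2=\pm1$, and $(m,n)$ is $(\pm1,0)$ or $(0,\pm1)$. This is hypothesis (1) of Proposition~\ref{prop:key}.

For hypothesis (2), let $C'=\{\chi\in V: t_x(\chi)=t_y(\chi)\}$. If $\chi\in C'$, then $J(\chi\circ\sigma)=J(\chi)$, so $\chi\circ\sigma=\chi$. It follows that $t_a(\chi)=t_b(\chi)$. Thus $C'\subset C_r$.

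By Lemma~\ref{lem:swap}, $J(V)$ is the zero set of a polynomial $\Psi$ which is monic in $Z$. So $C'$ is isomorphic to the plane curve $\{\Psi(X,X,Z)=0\}$, and it has no isolated points. Let $C$ be a component of $C_r$. By Lemma~\ref{lem:dihedral}, $C$ contains a point $o$ with $t_a=t_b=0$, and $o$ lies on no other component of $C_r$. By (O2), $o\in C'$. Since $o$ is not isolated in $C'$, the closed set $C'$ contains infinitely many points of $C$, and hence all of $C$. So $C'=C_r$, and Proposition~\ref{prop:key} applies.
\end{proof}

\section{Torus links, and the proof of the main theorem}\label{sec:torus}

In this section we treat the remaining two-component targets. The link $K(q/p)$ is non-hyperbolic exactly when $q\equiv\pm1\pmod p$. By \eqref{eq:sym}, it is enough to consider $r=1/2n$. With $c=ab$, the group is
\[
G=\langle a,c\mid ac^n=c^na\rangle .
\]

\begin{Proposition}\label{prop:torus}
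Let $s\in\QQ$, and let $x,y$ generate $G$ with $u_s(x,y)=1$. Then some automorphism of $G$ takes $(a,b)$ to a pair equivalent to $(x,y)$.
\end{Proposition}

\begin{proof}
For $n=1$ we have $G=\ZZ^2$ and the assertion is clear. Let $n\ge2$. The denominator of $s$ is even, and we may assume that $s$ is normalized. Let $E$ be the free group on $\mathsf x,\mathsf y$, mapped onto $G$ by $\mathsf x\mapsto x$, $\mathsf y\mapsto y$.

The element $c^n$ is central, and $G/\langle c^n\rangle=\ZZ*\ZZ/n$. By Grushko's theorem, $E$ has a basis $(\xi,\gamma)$ which maps to $(a^{\pm1}c^{l},c^k)$ for some integers $k,l$. These elements generate $H_1(G)$, so $k=\pm1$. After a change of basis, $(\xi,\gamma)$ maps to $(a,c)$.

Let $S$ be the set of characters of $E$ with $\tr\gamma=2\cos(\pi/n)$. In the coordinates given by $(\xi,\gamma)$ it is a plane, whose generic point is irreducible. The corresponding representations send $\gamma^n$ to $-I$, so they factor through $G$ and kill $u_s(\mathsf x,\mathsf y)$. Hence, in the coordinates given by $(\mathsf x,\mathsf y)$, the surface $S$ is an irreducible component of $\{\Phi_s=0\}$. By Lemma~\ref{lem:dihedral}(3), it is invariant under the exchange of $X$ and $Y$.

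Write $[\gamma]=j[\mathsf x]+k[\mathsf y]$ in $H_1(E)$, where $j,k$ are coprime, and put $\zeta=e^{\pi i/n}$. The diagonal representation in which $\mathsf x,\mathsf y$ have upper left entries $\mu,\nu$ has character in $S$ exactly when $\mu^j\nu^k=\zeta^{\pm1}$. By symmetry, this holds exactly when $\mu^k\nu^j=\zeta^{\pm1}$. So $(k,j)=\pm(j,k)$, and $j,k\in\{\pm1\}$.

After replacing $y$ by $y^{-1}$ if necessary, $[\mathsf{xy}]=\pm[\gamma]$. Then $[\mathsf x]=\pm[\xi]+m[\gamma]$ for some $m$. By Nielsen's theorem, an automorphism of $E$ which acts trivially on homology is inner. So the basis $(\mathsf x,\mathsf{xy})$ is simultaneously conjugate to $(\xi^{\pm1}\gamma^m,\gamma^{\pm1})$. The assignment $a\mapsto a^{\pm1}c^m$, $c\mapsto c^{\pm1}$ defines an automorphism of $G$, and it takes $(a,b)=(a,a^{-1}c)$ to a conjugate of $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
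The second assertion is Propositions~\ref{prop:link} and \ref{prop:torus}. So, for $s\ne\infty$, an epimorphism exists if and only if a standard one does. By Theorem~\ref{thm:LS} and the remark following it, this is equivalent to \eqref{eq:orbit}. For $s=\infty$, an epimorphism exists and \eqref{eq:orbit} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fold}]
If an epimorphism exists, then \eqref{eq:orbit} holds. By \cite[Theorem 1.2]{ORS}, a proper branched fold map from $K(s)$ or $K(s+1)$ to $K(r)$ or $K(r')$ induces an epimorphism. Compose it, as needed, with homeomorphisms of $S^3$ taking $K(s)$ to $K(s+1)$ and $K(r')$ to $K(r)$. The converse is immediate.
\end{proof}

\section{Some questions}\label{sec:questions}

In this section we show that the parity assumption in Theorem~\ref{thm:main} is needed, and record what we have not settled. The surgery in the example is classical.

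\begin{Example}\label{ex:whitehead}
The exterior of the figure-eight knot $K(2/5)$ is a Dehn filling of the exterior of the Whitehead link $K(3/8)$. So $G(K(3/8))$ surjects onto $G(K(2/5))$. Killing the squares of the meridians of $K(q/p)$ gives a dihedral group of order $2p$. A standard epimorphism would therefore induce a surjection from a group of order $16$ onto a group of order $10$. Hence none exists, and \eqref{eq:orbit} fails.
\end{Example}

By Theorems~\ref{thm:main} and \ref{thm:knot}, a nonstandard epimorphism with $s\neq\infty$ and hyperbolic target must go from a two-component link to a knot. Moreover, the images of the two meridians are not conjugate, even up to inversion.

\begin{Question}
Is every such epimorphism the composition of a standard epimorphism onto a two-component $2$--bridge link group with a homomorphism induced by Dehn filling?
\end{Question}

Our proof uses Proposition~\ref{prop:poles} and Theorem~\ref{thm:connected} for the target, so it needs the target to be $2$--bridge. For hyperbolic $2$--bridge knots as sources and nontrivial knots as targets, this is automatic \cite[Corollary 1.3]{BBRW}.

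\begin{Question}
If the group of a hyperbolic two-component link $L$ is a quotient of $G(K(s))$ for some $s\in\QQ$, must $L$ be a $2$--bridge link?
\end{Question}

\end{document}
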